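\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Amb}{\mathbf{\Delta}^0_2}
\newcommand{\Seq}{USC^{<\omega_1}_{\searrow 0}}
\newcommand{\emb}{\sqsubseteq}
\newcommand{\eps}{\varepsilon}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\cat}{{}^\frown}

\begin{document}

\title[Order embeddings of Baire class $1$ functions]{Characterization of order embeddability between the posets of Baire class $1$ functions}
\author{Claude}
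\date{Autonomous unpublished manuscript}

\begin{abstract}
Elekes and Vidny\'anszky proved that the poset $\B_1(X)$ of Baire class $1$ functions has the same chains, up to isomorphism, for all uncountable Polish spaces $X$. They asked about its arbitrary subposets, and proposed two candidates for a universal one.

We show that the subposets, unlike the chains, determine a great deal of the topology. For a separable metrizable $X$ and a Polish $Y$, the poset $\B_1(X)$ is isomorphic to a subposet of $\B_1(Y)$ iff some $F_\sigma$ subset of $Y$ has a piecewise continuous map onto $X$. The proof is in $ZFC$, and no regularity is assumed of the embedding. In particular,
\begin{center}
\emph{$\B_1(X)$ embeds into $\B_1(\R)$ iff $X$ is $\sigma$-compact,\\ and it embeds into $\B_1(\omega^\omega)$ iff $X$ is analytic.}
\end{center}
We also prove that neither of the two candidates is universal, and that the Banach spaces of bounded Baire class $1$ functions on uncountable Polish spaces form exactly two isomorphism classes.
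\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Every family of real functions on a space $X$ is a poset under the pointwise ordering. One may ask which posets occur inside a given family, and how the answer depends on $X$.

\begin{definition}
A map $\Psi:P\to Q$ between posets is an \emph{order embedding} if $p\le p'\iff\Psi(p)\le\Psi(p')$ for all $p,p'\in P$. We write $P\emb Q$ if there is such a map.
\end{definition}

For continuous functions the space is irrelevant. If $X$ is an infinite separable metrizable space, then $C(X)$ and $\mathcal P(\omega)$ embed into each other. For the Baire classes $\alpha\ge 2$ the space is again irrelevant, at least under the Continuum Hypothesis. Indeed, every poset of size $\aleph_1$ embeds into $\mathcal P(\omega)/\mathrm{fin}$ by Parovi\v{c}enko's theorem \cite{Par}, and $[a]\mapsto\chi_{\{b\,:\,b\subseteq^* a\}}$ embeds this quotient into the Baire class $2$ functions on $2^\omega$ (compare \cite{Kom}). This leaves the class $\B_1(X)$ of pointwise limits of continuous functions.

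Here the linearly ordered subsets are well understood. Kuratowski \cite[\S 24]{Kur} excluded $\omega_1$ and its reverse for Polish $X$, and Laczkovich asked for a full description. After work of Komj\'ath \cite{Kom}, Elekes \cite{E} and Elekes and Stepr\=ans \cite{ES}, the description was found by Elekes and Vidny\'anszky \cite{EV}. A single linear order, made of transfinite sequences of reals, is universal for the chains in $\B_1(X)$. Neither the choice of the uncountable Polish space $X$, nor the restriction to the family $\Amb(X)$ of ambiguous sets, makes any difference.

The maps constructed in \cite{EV} are strictly increasing, but they do not preserve incomparability. The question for general posets was left open \cite[Problem 7.4]{EV}.

\begin{problem}[Elekes, Vidny\'anszky]\label{p:EV}
Let $X$ be an uncountable Polish space. Which posets embed into $\B_1(X)$? In particular, is either of the posets $\Amb(X)$ and $\Seq(X)$ universal for them?
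\end{problem}

The second candidate consists of transfinite sequences of upper semicontinuous functions, see Subsection \ref{ss:usc}.

We prove that order embeddings into $\B_1(Y)$ are rigid. Call a map \emph{piecewise continuous} if its domain is covered by countably many relatively closed sets on each of which it is continuous. Write $b\B_1(X)$ for the bounded members of $\B_1(X)$.

\begin{theorem}[Main Theorem]\label{t:main}
Let $X$ and $Y$ be separable metrizable spaces, and suppose that $Y$ is Polish or, more generally, hereditarily Baire. The following are equivalent:
\begin{enumerate}[(1)]
\item $\B_1(X)\emb\B_1(Y)$,
\item $\Amb(X)\emb\B_1(Y)$,
\item there is a piecewise continuous map from an $F_\sigma$ subset of $Y$ onto $X$,
\item there is an injective linear lattice homomorphism $b\B_1(X)\to b\B_1(Y)$.
\end{enumerate}
\end{theorem}

The embeddings in (1) and (2) are arbitrary. They need not be definable, continuous or compatible with any algebraic operation, and nothing is assumed about their range. By the examples above, there is no such theorem for continuous functions, and none is provable in $ZFC$ for the higher Baire classes.

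The theorem and its method have the following consequences.
\begin{itemize}
\item A separable metrizable space $X$ is $\sigma$-compact iff $\B_1(X)\emb\B_1(\R)$, and it is analytic iff $\B_1(X)\emb\B_1(\omega^\omega)$. (Corollary \ref{c:analytic})
\item Neither candidate in Problem \ref{p:EV} is universal. (Theorems \ref{t:sets} and \ref{t:usc})
\item Up to mutual embeddability, the posets $\B_1(X)$ and $\Amb(X)$, for $X$ uncountable and analytic, have exactly four types. (Theorem \ref{t:four})
\item Baire class $1$ functions on the irrationals cannot be extended to $\R$ by a monotone operator. The difficulty of finding order preserving extensions was noted in \cite[Section 1]{E}. (Corollary \ref{c:ext})
\item For uncountable Polish $X$ and $Y$, the Banach spaces $b\B_1(X)$ and $b\B_1(Y)$ are isomorphic iff both or neither of $X$ and $Y$ are $\sigma$-compact. (Theorem \ref{t:banach})
\end{itemize}

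We do not give an intrinsic description of every subposet of $\B_1(X)$. The first item shows that such a description must depend on $X$, and must contain a characterization of the $\sigma$-compact or of the analytic spaces.

Theorems that recover a space from its functions go back to Banach, Stone and Kaplansky \cite{Kap}. See Jayne \cite{J} for the Baire classes, and Leung and Tang \cite{LT} for nonlinear order isomorphisms. These results concern bijections. Piecewise continuity entered the theory of the first Borel level through the work of Jayne and Rogers \cite{JR}. Three other results are close in spirit to ours. M\'atrai and Zelen\'y \cite{MZ} proved that Borel sets and functions have no monotone presentations by simpler ones. Christensen \cite{Chr} characterized Polish spaces by monotone families of compact sets. Pol \cite{Pol} separated $\B_1(\omega^\omega)$ from $\B_1(2^\omega)$ by their pointwise compact subsets. In our proof, Lemma \ref{l:thin} is a monotone relative of Rosenthal's disjointification lemma \cite{Ros}, and the tree built in Section \ref{s:proof} is of the kind used for Hurewicz's theorem.

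Section \ref{s:main} derives the Main Theorem from a technical statement, Proposition \ref{p:split}. Section \ref{s:univ} deals with universal posets and Section \ref{s:banach} with Banach spaces. The proposition is proved in Section \ref{s:proof}, and Section \ref{s:open} lists some questions.

\section{Preliminaries}

All spaces are separable and metrizable, and $X$, $Y$ are nonempty. Our reference for descriptive set theory is \cite{Kec}. A space is \emph{analytic} if it is a continuous image of $\omega^\omega$, and \emph{hereditarily Baire} if all its closed subspaces are Baire. A set is \emph{ambiguous} if it is both $F_\sigma$ and $G_\delta$. We identify sets with their characteristic functions, so that $\Amb(X)\subseteq\B_1(X)$.

A real function is of Baire class $1$ iff the preimages of open sets are $F_\sigma$ \cite[24.10]{Kec}. Thus $\B_1(X)$ is closed under uniform limits, and it contains every function that is of Baire class $1$ on each member of a countable cover by $F_\sigma$ sets.

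We write $\osc(f,Z)$ for the diameter of $f(Z)$. A function $f:X\to\R$ is \emph{fragmented} if for every nonempty $Z\subseteq X$ and $\eps>0$ there is an open set $V$ meeting $Z$ with $\osc(f,Z\cap V)<\eps$. Let $\F(X)$ be the set of fragmented functions, and $\F(X,L)$ the set of those with values in $L$. Fragmentedness is clearly preserved by restrictions, linear combinations, uniform limits and composition with Lipschitz functions $\R\to\R$. The next lemma is standard.

\begin{lemma}\label{l:frag}
\begin{enumerate}[(1)]
\item $\F(X)\subseteq\B_1(X)$, with equality if $X$ is hereditarily Baire.
\item If $f$ is fragmented on a closed set $F$ and on a neighborhood of each point outside $F$, then $f$ is fragmented.
\item A fragmented function remains fragmented if it is changed on a discrete subspace.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $f$ be fragmented. Removing relatively open sets of oscillation less than $\eps$ by transfinite recursion, we partition $X$ into countably many ambiguous sets of such oscillation. So $f$ is a uniform limit of Baire class $1$ functions. Conversely, if $X$ is hereditarily Baire and $f\in\B_1(X)$, then $f|_{\overline Z}$ has a point of continuity for every nonempty $Z$ \cite[24.14]{Kec}.

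(2) A nonempty set either lies in $F$ or meets one of the neighborhoods.

(3) If $D$ is discrete, then $F=\overline D\setminus D$ is closed. A point outside $F$ has a neighborhood that misses $D$ or meets it only in that point, and a change at one point is harmless. Apply (2).
\end{proof}

\begin{lemma}\label{l:kernel}
Let $G$ be a space, let $\gamma:G\to(0,\infty)$ be any function, and let $\mathcal T$ be a family of subsets of $G$ containing the singletons. Suppose that no countable subfamily of $\mathcal T$ covers $G$. Then there are $c>0$ and a nonempty $\Gamma\subseteq\{\gamma\ge c\}$ such that no nonempty relatively open subset of $\Gamma$ is in $\mathcal T$. In particular, $\Gamma$ has no isolated points.
\end{lemma}

\begin{proof}
Call a set small if it is covered by countably many members of $\mathcal T$. Some $G_c=\{\gamma\ge c\}$ is not small. Let $\Gamma$ be obtained from $G_c$ by removing all its small relatively open subsets. The removed part is small by the Lindel\"of property, so $\Gamma$ is as required.
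\end{proof}

\section{The main result}\label{s:main}

\subsection{Conditions and sites}\label{ss:cond}

In this subsection and in Section \ref{s:proof} we fix the following data:
\begin{itemize}
\item a compact metric space $K$, a separable metric space $Y$, and a set $L$ which is either $\{0,1\}$ or $[0,1]$;
\item a nonempty set $\Gamma\subseteq K\times Y$ without isolated points, which meets each $\{x\}\times Y$ in at most one point;
\item a map $\Phi:\F(K,L)\to\F(Y,[-1,1])$.
\end{itemize}
Put $\tau_y(f)=\Phi(f)(y)$, and let $[f,f']$ denote an order interval of $\F(K,L)$. We assume that for each $y\in Y$
\begin{equation}\label{e:bv}
\sup\Big\{\sum_{i=1}^k\osc(\tau_y,[f_{i-1},f_i]) : k\ge 1,\ f_0\le f_1\le\dots\le f_k\Big\}<\infty .
\end{equation}
This is automatic when $\Phi$ is monotone.

In the applications $\Gamma$ consists of pairs $(x,y)$ for which $\tau_y(f)$ is sensitive to the value $f(x)$. The difficulty is that $\tau_y(f)$ may also depend, in an arbitrary way, on all the other values of $f$. We therefore specify $f$ in steps. Each step almost determines one number $\tau_y(f)$, and leaves $f$ undecided on a set large enough for us to continue.

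For $R\subseteq K$ let $\Gamma_R=\Gamma\cap(R\times Y)$. For $M\subseteq K\times Y$ let $M^K$ be the projection of $M$ to $K$.

\begin{definition}
A \emph{condition} is a triple $p=(R_p,g_p,M_p)$, where $R_p\subseteq K$ is open, $g_p:K\setminus R_p\to L$ is fragmented, and $M_p$ is a finite subset of $\overline{\Gamma_{R_p}}\setminus(R_p\times Y)$. The elements of $M_p$ are the \emph{marks} of $p$. Let
\[
[p]=\{f\in\F(K,L): g_p\subseteq f\}.
\]
A condition $p'$ \emph{extends} $p$ if
\[
R_{p'}\subseteq R_p,\quad g_p\subseteq g_{p'},\quad M_p\subseteq M_{p'}\subseteq M_p\cup(R_p\times Y),\quad \overline{R_{p'}}\subseteq R_p\cup M_p^K .
\]
In this case the elements of $M_{p'}\setminus M_p$ are called \emph{new marks}.
\end{definition}

By Lemma \ref{l:frag}(2), $[p]$ is a nonempty order interval. Extension is transitive. An extension $p'$ of $p$ remains an extension of $p$ if we delete some of its new marks, or if we change the value of $g_{p'}$ at a point of $R_p\setminus R_{p'}$.

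\begin{lemma}\label{l:thin}
Let $p$ be a condition, $D\subseteq R_p$ a finite set, $v:D\to L$ a function, and $N\subseteq\overline\Gamma\cap(D\times Y)$ a finite set. Let $y\in Y$ and $\eps>0$. Then $p$ has an extension $p'$ such that $N$ is the set of new marks, $v\subseteq g_{p'}$ and $\osc(\tau_y,[p'])<\eps$.
\end{lemma}

\begin{proof}
Let $R=R_p\setminus D$ and $M=M_p\cup N$. The set $\Gamma_D$ is finite and $\Gamma$ has no isolated points, so $\Gamma_R$ is dense in $\Gamma_{R_p}$. Hence $M\subseteq\overline{\Gamma_R}$, while $M^K\cap R=\emptyset$. For each $w\in M$ choose a sequence $(x^w_j,y^w_j)\in\Gamma_R$ converging to $w$, in such a way that all the points $x^w_j$ are distinct. These points accumulate only in $M^K$. So there are pairwise disjoint open balls $B^w_j$ around them, with closures inside $R$ and with radii tending to $0$.

Fix $k$, and for $1\le i\le k$ let
\[
R_i=\bigcup\{B^w_j : w\in M,\ j\equiv i \pmod k\}.
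\]
Then $M\subseteq\overline{\Gamma_{R_i}}$ and $\overline{R_i}\subseteq R\cup M^K\subseteq R_p\cup M_p^K$. Let $f_0$ equal $g_p$ outside $R_p$, $v$ on $D$ and $0$ on $R$, and let $f_i=f_{i-1}+\chi_{R_i}$. These functions belong to $\F(K,L)$. The triple $p_i=(R_i,f_{i-1}|_{K\setminus R_i},M)$ is an extension of $p$ with $[p_i]=[f_{i-1},f_i]$. If $k$ is large enough, then by \eqref{e:bv} one of the $p_i$ works.
\end{proof}

A site consists of a condition and two open sets. One of them says where later marks are allowed, and the other says where the next mark is wanted.

\begin{definition}
A \emph{site} is a triple $\sigma=(p,U,W)$, where $p$ is a condition, $U\subseteq K$ is open, and $W\subseteq U\times Y$ is an open set meeting $\Gamma_{R_p}$. A site $(p',U',W')$ is \emph{below} $\sigma$ if $U'\subseteq U$, $W'\subseteq W$, and either $p'=p$, or $p'$ extends $p$ with all new marks in $U\times Y$. It is \emph{directly below} $\sigma$ if in addition $U'=U$.

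A \emph{type} is a pair $(t,I)$, where $t\in L$ and $I\subseteq\R$ is a compact interval, possibly a point. It is \emph{realizable at $\sigma$} if $p$ has an extension $p'$ with exactly one new mark $(q,y)$, and
\[
(q,y)\in W,\qquad g_{p'}(q)=t,\qquad \tau_y([p'])\subseteq I .
\]
It is \emph{persistent at $\sigma$} if it is realizable at every site below $\sigma$. We say that $\sigma$ \emph{decides} the type if the type is either persistent or not realizable at $\sigma$.
\end{definition}

Sites exist, for example $((K,\emptyset,\emptyset),K,K\times Y)$. The relation of being below is reflexive and transitive, so persistence passes to lower sites.

\begin{lemma}\label{l:decide}
A type that is not realizable at $\sigma$ is not realizable at any site below $\sigma$. Every type is decided by some site directly below $\sigma$.
\end{lemma}

\begin{proof}
Let $\sigma=(p,U,W)$. Suppose that $p''$ realizes the type at a site $(p',U',W')$ below $\sigma$. Deleting from $p''$ the marks in $M_{p'}\setminus M_p$ gives a realization at $\sigma$. This proves the first statement.

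If the type is not persistent at $\sigma$, then it is not realizable at some site $(p',U',W')$ below $\sigma$. Realizability does not involve the middle coordinate, so $(p',U,W')$ decides the type.
\end{proof}

Fix two disjoint compact intervals $I_0$ and $I_1$. We say that a compact interval $J\subseteq[0,1]$ \emph{splits at $\sigma$} if there are $t_0,t_1\in J\cap L$ such that $(t_0,I_0)$ and $(t_1,I_1)$ are both persistent at $\sigma$. The following proposition is the core of the paper. It says that splitting cannot go on at all scales.

\begin{proposition}\label{p:split}
Suppose that $J$ splits at $\sigma$. Then there are a compact interval $J'\subseteq J$ and a site $\sigma'$ below $\sigma$ with the following properties: $J'$ splits at $\sigma'$, but no compact interval $J''\subseteq J'$ with $|J''|\le|J'|/2$ splits at a site directly below $\sigma'$.

In particular, a one-point interval does not split at any site.
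\end{proposition}

The proof is postponed to Section \ref{s:proof}.

A site $\sigma$ is called \emph{$\eps$-stable with levels $r_0,r_1\in\R$} if $\operatorname{dist}(r_t,I)\le\eps$ whenever $t\in\{0,1\}$ and $(t,I)$ is realizable at $\sigma$.

\begin{corollary}\label{c:stable}
For every $\eps>0$ there is an $\eps$-stable site.
\end{corollary}

\begin{proof}
Let $\mathcal I$ be the finite set of those intervals $[j\eps/2,(j+2)\eps/2]$, $j\in\mathbb Z$, that meet $[-1,1]$. By Lemma \ref{l:decide} some site $\sigma$ decides all types $(t,I')$ with $t\in\{0,1\}$ and $I'\in\mathcal I$. Fix $t$, and consider the intervals $I'\in\mathcal I$ for which $(t,I')$ is realizable, hence persistent, at $\sigma$. Any two of them meet, since otherwise $\{t\}$ would split with respect to that pair. So they have a common point $r_t$.

Now let $p'$ realize $(t,I)$ at $\sigma$, with new mark $(q,y)$. Lemma \ref{l:thin}, with $D=N=\emptyset$, gives an extension $p''$ of $p'$ with the same marks and with $\osc(\tau_y,[p''])<\eps/2$. Then $\tau_y([p''])\subseteq I\cap I'$ for some $I'\in\mathcal I$. Thus $(t,I')$ is realizable at $\sigma$, so $r_t\in I'$ and $\operatorname{dist}(r_t,I)\le\eps$.
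\end{proof}

\subsection{From embeddings to piecewise continuous maps}

Let $X\subseteq K$. We call $\Delta\subseteq K\times Y$ \emph{tame} if there are a closed set $F\subseteq Y$ and a continuous map $\pi:F\to X$ such that the closure of $\Delta$ in $K\times Y$ is $\{(\pi(y),y):y\in F\}$. The point of the definition is that $\pi$ takes its values in $X$.

\begin{lemma}\label{l:tame}
Suppose that $\Phi(f)$ depends only on $f|_X$. Let $\sigma=(p,U,W)$ be $\eps$-stable with levels satisfying $|r_1-r_0|>3\eps$. Then every $\Delta\subseteq\Gamma$ with $\overline\Delta\subseteq W\cap(R_p\times Y)$ is tame.
\end{lemma}

\begin{proof}
By stability, there is no interval $I$ of length at most $\eps$ such that both $(0,I)$ and $(1,I)$ are realizable at $\sigma$.

Suppose that $(q,y)\in\overline\Delta$ and $q\notin X$. Apply Lemma \ref{l:thin} with $D=\{q\}$, $v(q)=0$ and $N=\{(q,y)\}$. The resulting extension realizes $(0,I)$ for an interval $I$ of length at most $\eps$. Changing its value at $q$ has no effect on $\tau_y$, so $(1,I)$ is realizable as well, a contradiction.

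Suppose next that $(q,y),(q',y)\in\overline\Delta$ and $q\ne q'$. Apply Lemma \ref{l:thin} with $D=\{q,q'\}$, $v(q)=0$, $v(q')=1$, and with these two pairs as new marks. We get $p'$ with $\tau_y([p'])\subseteq I$ for an interval $I$ of length at most $\eps$. Deleting one or the other new mark realizes $(0,I)$ and $(1,I)$, again a contradiction.

So $\overline\Delta=\{(\pi(y),y):y\in F\}$ for a set $F\subseteq Y$ and a map $\pi:F\to X$. Since $K$ is compact, $F$ is closed and $\pi$ is continuous.
\end{proof}

\begin{theorem}\label{t:map}
Let $X$ and $Y$ be separable metrizable spaces. If $\Amb(X)\emb\F(Y)$, then there is a piecewise continuous map from an $F_\sigma$ subset of $Y$ onto $X$.
\end{theorem}

\begin{proof}
Let $\Psi:\Amb(X)\to\F(Y)$ be an order embedding. After composing with $\frac2\pi\arctan$ we may assume that each $\Psi(A)$ has values in $[-1,1]$. Fix a compact metric space $K\supseteq X$.

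Let $x\in X$. Since $\{x\}\not\subseteq X\setminus\{x\}$, there is a point $e(x)\in Y$ with
\[
a(x):=\Psi(X\setminus\{x\})(e(x))<\Psi(\{x\})(e(x))=:b(x).
\]
By monotonicity, for all $A\in\Amb(X)$,
\begin{equation}\label{e:wit}
x\notin A\Rightarrow\Psi(A)(e(x))\le a(x),\qquad x\in A\Rightarrow\Psi(A)(e(x))\ge b(x).
\end{equation}
The map $e$ is injective. Indeed, if $x\ne x'$ and $e(x)=e(x')$, then \eqref{e:wit} applied to $\{x\}$ and to $\{x'\}$ gives $b(x)\le a(x')<b(x')\le a(x)$.

Let $G=\{(x,e(x)):x\in X\}$. Call $\Delta\subseteq G$ \emph{good} if it is tame, and the associated map $\pi:F\to X$ satisfies $\pi(e(x))=x$ for every $x\in X$ with $e(x)\in F$. Singletons are good, as $e$ is injective.

\medskip\noindent\textbf{Main Claim.} \emph{$G$ is covered by countably many good sets.}
\medskip

Suppose not. Lemma \ref{l:kernel} gives $c>0$ and a nonempty $\Gamma\subseteq G$ without isolated points, such that $b(x)-a(x)\ge c$ for all $(x,e(x))\in\Gamma$ and no nonempty relatively open subset of $\Gamma$ is good. We use Subsection \ref{ss:cond} with $L=\{0,1\}$ and $\Phi(f)=\Psi(f|_X)$. Put $\eps=c/6$. Let $\sigma=(p,U,W)$ be an $\eps$-stable site with levels $r_0,r_1$, and write $R=R_p$.

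Pick $(x,e(x))\in\Gamma_R\cap W$. By Lemma \ref{l:thin} we can make this pair the only new mark, with either value at $x$. By \eqref{e:wit}, the types $(0,[-1,a(x)])$ and $(1,[b(x),1])$ are therefore realizable at $\sigma$. Hence
\begin{equation}\label{e:gap}
r_1-r_0\ge c-2\eps=4\eps .
\end{equation}

Choose an open set $W_1$ meeting $\Gamma$ with $\overline{W_1}\subseteq W\cap(R\times Y)$, and let $Z$ be the projection of $\Gamma\cap W_1$ to $Y$. The function
\[
\psi=\Psi(X\cap R)-\Psi(X\setminus R)
\]
is fragmented, and $\psi\ge c$ on $Z$ by \eqref{e:wit}. So there is an open set $O\subseteq Y$ meeting $Z$ such that $\psi>0$ on $\overline Z\cap O$. Take an open set $O'$ meeting $Z$ with $\overline{O'}\subseteq O$, and let
\[
\Delta=\Gamma\cap W_1\cap(K\times O').
\]
This is a nonempty relatively open subset of $\Gamma$. We show that it is good, which is a contradiction.

By \eqref{e:gap} and Lemma \ref{l:tame}, $\Delta$ is tame. Let $\pi:F\to X$ be the associated map, and note that $F\subseteq\overline Z\cap O$. Suppose that $y=e(x)\in F$ and $q=\pi(y)\ne x$. We have $x\in R$, because otherwise \eqref{e:wit} would give $\psi(y)<0$. So Lemma \ref{l:thin} applies with $D=\{q,x\}$ and $N=\{(q,y)\}$. By \eqref{e:wit}, the choice $v(q)=1$, $v(x)=0$ realizes the type $(1,[-1,a(x)])$, and the choice $v(q)=0$, $v(x)=1$ realizes the type $(0,[b(x),1])$. Thus
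\[
r_1-r_0\le a(x)-b(x)+2\eps<2\eps,
\]
contrary to \eqref{e:gap}. So $\Delta$ is good, and the Main Claim is proved.

Let $\pi_n:F_n\to X$ $(n\in\omega)$ be the maps associated with good sets that cover $G$. For $y\in\bigcup_nF_n$ put $\pi(y)=\pi_n(y)$, where $n$ is least with $y\in F_n$. The map $\pi$ is continuous on each of the $F_\sigma$ sets $F_n\setminus\bigcup_{m<n}F_m$, so it is piecewise continuous. Every $e(x)$ lies in its domain and $\pi(e(x))=x$, so $\pi$ is onto.
\end{proof}

\subsection{The main theorem}

\begin{proof}[Proof of Theorem \ref{t:main}]
(1)$\Rightarrow$(2) is trivial. (2)$\Rightarrow$(3) is Theorem \ref{t:map}, since $\B_1(Y)=\F(Y)$.

(3)$\Rightarrow$(4). Let $\pi:\bigcup_nF_n\to X$ be onto and continuous on each of the closed sets $F_n\subseteq Y$. Put $H_n=F_n\setminus\bigcup_{m<n}F_m$. For $f\in b\B_1(X)$ let $Tf$ equal $2^{-n}f\circ\pi$ on $H_n$, and $0$ outside $\bigcup_nH_n$. The sets $H_n$ are ambiguous, so $Tf$ is a uniform limit of Baire class $1$ functions. Clearly $T$ is a linear lattice homomorphism, and it is injective because $\pi$ is onto.

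(4)$\Rightarrow$(1). An injective lattice homomorphism is an order embedding, and so is the map $f\mapsto\arctan\circ f$ from $\B_1(X)$ into $b\B_1(X)$.
\end{proof}

\begin{corollary}\label{c:analytic}
Let $X$ be a separable metrizable space and $Y$ an uncountable Polish space.
\begin{enumerate}[(1)]
\item If $Y$ is $\sigma$-compact, then $\B_1(X)\emb\B_1(Y)$ iff $X$ is $\sigma$-compact.
\item If $Y$ is not $\sigma$-compact, then $\B_1(X)\emb\B_1(Y)$ iff $X$ is analytic.
\end{enumerate}
The same holds with $\Amb(X)$ in place of $\B_1(X)$.
\end{corollary}

\begin{proof}
A countable union of continuous images of closed subsets of $Y$ is analytic, and it is $\sigma$-compact if $Y$ is. For the converse, note that $Y$ contains infinitely many disjoint Cantor sets, and these can be mapped onto countably many compact sets covering a $\sigma$-compact $X$. If $Y$ is not $\sigma$-compact, then it contains a closed copy of $\omega^\omega$ \cite[7.10]{Kec}, which can be mapped onto any analytic $X$.
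\end{proof}

\begin{corollary}\label{c:ext}
There is no monotone map $E:\B_1(\R\setminus\mathbb Q)\to\B_1(\R)$ such that $E(f)$ extends $f$ for every $f$.
\end{corollary}

\begin{proof}
Such a map would be an order embedding, but $\R\setminus\mathbb Q$ is not $\sigma$-compact.
\end{proof}

\section{Universal posets}\label{s:univ}

\subsection{Ambiguous sets}

The Main Theorem does not distinguish between sets and functions on the domain side. On the target side they behave differently. To see this we use Proposition \ref{p:split} for nondegenerate intervals.

\begin{theorem}\label{t:sets}
If $X$ is an uncountable separable metrizable space and $Y$ is hereditarily Baire, then $\B_1(X)\not\emb\Amb(Y)$.
\end{theorem}

\begin{proof}
Suppose that $\Psi:\B_1(X)\to\Amb(Y)$ is an order embedding. For each $x\in X$ choose $e(x)\in\Psi(\chi_{\{x\}})\setminus\Psi(1-\chi_{\{x\}})$. The graph of $e$ is uncountable, so it has a nonempty subset $\Gamma$ without isolated points. We use Subsection \ref{ss:cond} with a compact metric space $K\supseteq X$, $L=[0,1]$ and $\Phi(f)=\chi_{\Psi(f|_X)}$. Splitting will refer to $I_0=\{0\}$ and $I_1=\{1\}$.

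Let $(p,U,W)$ be any site and $t\in[0,1]$. Pick $(x,y)\in\Gamma_{R_p}\cap W$. Lemma \ref{l:thin}, with $\eps=1$, gives an extension $p'$ whose only new mark is $(x,y)$, such that $g_{p'}(x)=t$ and $\tau_y$ is constant on $[p']$. So at every site at least one of the types $(t,I_0)$ and $(t,I_1)$ is realizable. Since $y=e(x)$ and $\Psi$ is monotone, the constant is $0$ if $t=0$ and $1$ if $t=1$. Hence $[0,1]$ splits at every site.

Now let $J'$ split at a site $\sigma'$, with witnesses $t_0,t_1$, and put $t=(t_0+t_1)/2$. Take a site $\sigma''$ directly below $\sigma'$ that decides $(t,I_0)$. If $(t,I_0)$ is persistent at $\sigma''$, then the interval with endpoints $t$ and $t_1$ splits at $\sigma''$. Otherwise $(t,I_0)$ is not realizable at any site below $\sigma''$. Then $(t,I_1)$ is persistent at $\sigma''$, and the interval with endpoints $t_0$ and $t$ splits there. In both cases the new interval lies in $J'$ and is at most half as long. This contradicts Proposition \ref{p:split}.
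\end{proof}

\begin{corollary}
Let $X$ be uncountable and $Y$ Polish. Then $\B_1(X)$ does not embed into the poset of piecewise continuous functions on $Y$. In particular, it does not embed into the poset of Baire class $1$ functions with finite range.
\end{corollary}

\begin{proof}
The subgraph $\{(y,r):r\le f(y)\}$ of a piecewise continuous function $f$ is ambiguous in $Y\times\R$, and passing to subgraphs is an order embedding.
\end{proof}

\subsection{Sequences of upper semicontinuous functions}\label{ss:usc}

The elements of $\Seq(Y)$ are the strictly decreasing sequences $(u_\alpha)_{\alpha\le\xi}$, $\xi<\omega_1$, of upper semicontinuous functions on $Y$ with $u_\xi=0$. None of them is a proper initial segment of another. If two of them, $\bar u$ and $\bar v$, first differ at $\delta$, then $\bar u<\bar v$ means that $u_\delta\le v_\delta$ when $\delta$ is even, and that $u_\delta\ge v_\delta$ when $\delta$ is odd. This candidate fails for an elementary reason.

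\begin{theorem}\label{t:usc}
If $X$ is uncountable, then $\Amb(X)\not\emb\Seq(Y)$ for every separable metrizable $Y$.
\end{theorem}

\begin{proof}
Let $\mathcal C$ consist of the sets $\{x\}$ and $X\setminus\{x\}$ for $x\in X$, and suppose that $\Psi:\mathcal C\to\Seq(Y)$ is an order embedding. Let $\delta$ be the least index at which two of the sequences $\Psi(A)$ differ. All of them have a $\delta$th term. Fix a countable base $(B_n)$ of $Y\times\R$. Let $\varphi(A)$ be the set of those $n$ for which $B_n$ meets the subgraph of $\Psi(A)_\delta$ if $\delta$ is even, and the complement of this set if $\delta$ is odd. The subgraphs are closed. Therefore $\varphi:\mathcal C\to\mathcal P(\omega)$ is monotone and nonconstant, and $\varphi(A)\subsetneq\varphi(A')$ implies $A\subsetneq A'$.

Suppose that $\varphi(\{x\})\subseteq\varphi(X\setminus\{x\})$ for some $x$. Then these two sets are equal, say to $S$. For $z\ne x$ we have $\varphi(\{z\})\subseteq S\subseteq\varphi(X\setminus\{z\})$. Neither inclusion is strict, since $\{z\}\not\subseteq\{x\}$ and $X\setminus\{x\}\not\subseteq X\setminus\{z\}$. So $\varphi$ is constant, which is false.

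Thus for each $x$ there is $n_x\in\varphi(\{x\})\setminus\varphi(X\setminus\{x\})$. For $z\neq x$ we have $n_z\in\varphi(X\setminus\{x\})$, so $x\mapsto n_x$ is injective. This is impossible.
\end{proof}

\subsection{The four types}

By \cite{EV}, the four posets in the next theorem have the same chains.

\begin{theorem}\label{t:four}
Let $X$ be an uncountable analytic space. Put $Z=2^\omega$ if $X$ is $\sigma$-compact, and $Z=\omega^\omega$ otherwise. Then $\B_1(X)\emb\B_1(Z)\emb\B_1(X)$ and $\Amb(X)\emb\Amb(Z)\emb\Amb(X)$. Moreover,
\[
\Amb(2^\omega)\emb\Amb(\omega^\omega)\emb\B_1(\omega^\omega),\qquad \Amb(2^\omega)\emb\B_1(2^\omega)\emb\B_1(\omega^\omega),
\]
and there are no further embeddings between distinct posets among these four.
\end{theorem}

\begin{proof}
The positive statements are as in \cite[Section 1]{E}. The space $X$ contains a closed copy of $Z$ \cite[14.13, 21.18]{Kec}, and it is a continuous image of an open subset of $Z$. Composition with a continuous surjection, and extension by zero from an ambiguous set, are order embeddings that preserve characteristic functions.

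We have $\Amb(\omega^\omega)\not\emb\B_1(2^\omega)$ by Corollary \ref{c:analytic}, and $\B_1(2^\omega)\not\emb\Amb(\omega^\omega)$ by Theorem \ref{t:sets}. Any further embedding would contradict one of these two facts.
\end{proof}

\section{Banach spaces of Baire class 1 functions}\label{s:banach}

We equip $b\B_1(X)$ with the supremum norm. Bade \cite{Bad} and Dashiell \cite{Das} compared the Banach spaces of different Baire classes on one space. We fix the class and vary the space. Condition \eqref{e:bv} was chosen so that it also covers linear operators.

\begin{theorem}\label{t:linear}
Let $X$ be separable metrizable and $Y$ hereditarily Baire. If there is an injective bounded linear operator $T:b\B_1(X)\to b\B_1(Y)$, then $X$ is a countable union of continuous images of closed subsets of $Y$.
\end{theorem}

\begin{proof}
Assume that $\|T\|\le1$. Fix a compact metric space $K\supseteq X$, and let $L=\{0,1\}$ and $\Phi(f)=T(f|_X)$. Suppose that $f_0\le\dots\le f_k$ and $u_i,u_i'\in[f_{i-1},f_i]$. Then $|\sum_i\pm(u_i-u_i')|\le f_k-f_0\le1$ for every choice of signs, so $\sum_i|\tau_y(u_i)-\tau_y(u_i')|\le1$. This proves \eqref{e:bv}.

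For $x\in X$ choose $e(x)\in Y$ with $d(x):=T\chi_{\{x\}}(e(x))\ne0$. It suffices to cover the graph of $e$ by countably many tame sets. Suppose that this is impossible. Lemma \ref{l:kernel} gives $c>0$ and a nonempty subset $\Gamma$ of the graph, such that $|d(x)|\ge c$ for $(x,e(x))\in\Gamma$ and no nonempty relatively open subset of $\Gamma$ is tame. Put $\eps=c/7$, and take an $\eps$-stable site $(p,U,W)$ with levels $r_0,r_1$.

Pick $(x,y)\in\Gamma_{R_p}\cap W$. By Lemma \ref{l:thin}, some extension with new mark $(x,y)$ realizes a type $(0,I)$ with $|I|\le\eps$. Changing its value at $x$ to $1$ realizes $(1,I+d(x))$. Hence $|r_1-r_0|\ge c-3\eps>3\eps$. Now Lemma \ref{l:tame} shows that a small relative neighborhood of $(x,y)$ in $\Gamma$ is tame, a contradiction.
\end{proof}

\begin{theorem}\label{t:banach}
Let $X$ and $Y$ be uncountable Polish spaces. Then $b\B_1(X)$ and $b\B_1(Y)$ are isomorphic Banach spaces iff both or neither of $X$ and $Y$ are $\sigma$-compact. If only $Y$ is $\sigma$-compact, then there is not even a bounded linear injection of $b\B_1(X)$ into $b\B_1(Y)$.
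\end{theorem}

\begin{proof}
The negative statements follow from Theorem \ref{t:linear}. The positive one is the standard argument of Milutin and Pe\l czy\'nski. Write $E(X)=b\B_1(X)$, and write $E\prec E'$ if $E$ is isomorphic to a complemented subspace of $E'$. Note that $E(A)\prec E(X)$ for ambiguous $A\subseteq X$. Put $Z=2^\omega\times\omega$ if $X$ is $\sigma$-compact, and $Z=\omega^\omega$ otherwise. We show that $E(X)\cong E(Z)$.

Since $X$ contains an ambiguous copy of $Z$, we have $E(Z)\prec E(X)$. For the converse, embed $X$ in a compact metric space $K$. By Milutin's lemma \cite{Pel} there are a continuous surjection $\varphi:2^\omega\to K$ and a weak$^*$ continuous family $(\mu_x)_{x\in K}$ of probability measures on $2^\omega$ with $\mu_x(\varphi^{-1}(x))=1$. Let $X'=\varphi^{-1}(X)$. If $f$ is bounded and continuous on $X'$, then $x\mapsto\int f\,d\mu_x$ is continuous on $X$, by the portmanteau theorem. By dominated convergence, this formula defines an operator $E(X')\to E(X)$. It is a left inverse of $f\mapsto f\circ\varphi$, so $E(X)\prec E(X')$.

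If $X$ is $\sigma$-compact, then $X'$ is ambiguous in $2^\omega$. In any case $X'$ is homeomorphic to a closed subset of $\omega^\omega$ \cite[7.8]{Kec}. So $X'$ is homeomorphic to an ambiguous subset of $Z$, and $E(X)\prec E(Z)$.

Finally, $Z\times\omega$ is homeomorphic to $Z$, so $E(Z)$ is isomorphic to the $\ell_\infty$-sum of countably many copies of itself. Pe\l czy\'nski's decomposition method now gives $E(X)\cong E(X)\oplus E(Z)\cong E(Z)$.
\end{proof}

\section{Proof of Proposition \ref{p:split}}\label{s:proof}

The last sentence of the proposition follows from the rest, because for a one-point interval $J$ we could take $J''=J'=J$. Let $J$ split at $\sigma=(p_0,U_0,W^*)$, and suppose that the conclusion fails. This means the following.
\begin{itemize}
\item[$(*)$] Whenever $J'\subseteq J$ splits at a site $\sigma'$ below $\sigma$, some $J''\subseteq J'$ with $|J''|\le|J'|/2$ splits at a site directly below $\sigma'$.
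\end{itemize}
We will construct $f\in\F(K,L)$ for which $\Phi(f)$ is not fragmented.

\subsection{A tree of marks}

Enumerate $\omega^{<\omega}$ as $s_0,s_1,\dots$ so that each sequence comes after its proper initial segments. At step $n$ we are given $p_n$ and $U_n$. Writing $s=s_n$, we define a condition $p_{n+1}$, open sets $U_{n+1},V_s\subseteq K$ and $W_s\subseteq K\times Y$, a point $w_s=(q_s,y_s)$, a compact interval $J_s\subseteq J$ and a number $t_s\in J_s\cap L$ with the following properties.
\begin{enumerate}[(a)]
\item $p_{n+1}$ extends $p_n$ with all new marks in $U_n\times Y$, and $U_{n+1}\subseteq U_n$.
\item $w_s$ is a new mark of $p_{n+1}$, $g_{p_{n+1}}(q_s)=t_s$, and $\tau_{y_s}([p_{n+1}])\subseteq I_i$, where $i\in\{0,1\}$ is the parity of the length $|s|$.
\item $q_{s_0},\dots,q_{s_n}\in U_{n+1}$, and the first coordinates of the new marks other than $w_s$ lie outside $\overline{U_{n+1}}$.
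\item $w_s\in W_s\subseteq V_s\times Y$, and $\sigma_s=(p_{n+1},U_{n+1},W_s)$ is a site below $\sigma$ at which $J_s$ splits.
\item $V_\emptyset=K$. If $s=u\cat k$, then
\[
J_s\subseteq J_u,\quad |J_s|\le|J_u|/2,\quad \operatorname{dist}(y_s,y_u)<2^{-k},\quad V_s\subseteq V_u,\quad q_u\notin\overline{V_s},
\]
and $V_s$ is disjoint from the sets $V_{u\cat j}$ defined earlier.
\end{enumerate}

We first choose $V_s$ and an auxiliary open set $W$. For $s=\emptyset$ let $V_s=K$ and $W=W^*$. Now let $s=u\cat k$, and let $C$ be the union of the finitely many sets $\overline{V_{u\cat j}}$ defined so far. By (c), (d) and (e),
\[
O=W_u\cap\big((U_n\setminus C)\times B(y_u,2^{-k})\big)
\]
is an open neighborhood of $w_u$. As $w_u$ is a mark of $p_n$, the set $O$ contains a point $(x,y)\in\Gamma_{R_{p_n}}$, and $x\ne q_u$. Choose an open set $V_s$ with $x\in V_s\subseteq V_u\setminus C$ and $q_u\notin\overline{V_s}$. Put $W=O\cap(V_s\times Y)$. By (a), the triple $(p_n,U_n,W)$ is a site below $\sigma_u$, so $J_u$ splits at it.

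Apply $(*)$ at $(p_n,U_n,W)$ to $J_u$, or to $J$ if $s=\emptyset$. We obtain a subinterval $J_s$ of at most half the length, which splits at a site $(p',U_n,W')$ directly below $(p_n,U_n,W)$. Let $i$ be the parity of $|s|$. Choose $t_s\in J_s\cap L$ such that $(t_s,I_i)$ is persistent at $(p',U_n,W')$. Let $p_{n+1}$ be an extension of $p'$ that realizes this type, and let $w_s\in W'$ be its new mark.

The finite set $N=(M_{p'}\setminus M_{p_n})^K$ lies in $R_{p_n}\setminus R_{p'}$. On the other hand $q_s\in R_{p'}$, and $q_{s_m}\notin R_{p_n}$ for $m<n$. So the points $q_{s_0},\dots,q_{s_n}$ lie in $U_n\setminus N$, and there is an open set $U_{n+1}\subseteq U_n$ that contains them and whose closure misses $N$. Put $W_s=W'\cap(U_{n+1}\times Y)$. This is a neighborhood of the mark $w_s$, so it meets $\Gamma_{R_{p_{n+1}}}$. Hence $\sigma_s$ is a site below $(p',U_n,W')$, and $J_s$ splits at it. All of (a)--(e) now hold.

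\subsection{A fragmented function on the marks}

Let $g=\bigcup_ng_{p_n}$ and $Q=\bigcup_nM_{p_n}^K$. We claim that some $h\in\F(K,L)$ agrees with $g$ on $Q$.

By (e), for each $j$ the sets $V_s$ with $|s|=j$ are pairwise disjoint. Let $h_0$ be the constant $t_\emptyset$. Let $h_{j+1}$ equal $t_s$ on $V_s$ for each $s$ of length $j+1$, and $h_j$ elsewhere. These functions are fragmented by Lemma \ref{l:frag}(2). If $s=u\cat k$ and $|u|=j$, then $h_j=t_u$ on $V_s$. Moreover $t_s,t_u\in J_u$ and $|J_u|\le2^{-j}$. So $|h_{j+1}-h_j|\le2^{-j}$, and the $h_j$ converge uniformly to some $h_\infty\in\F(K,L)$. The point $q_s$ lies in $V_s$ but in no $V_{s'}$ with $|s'|>|s|$. Therefore $h_\infty(q_s)=t_s=g(q_s)$.

It remains to deal with the other points of $Q$. Finitely many of them come from $p_0$. Any other one appeared at some step $n$, and it lies outside $\overline{U_{n+1}}$ by (c). By (a), all but finitely many points of $Q$ lie in $U_{n+1}$, so this point is isolated in $Q$. Thus we get $h$ by changing $h_\infty$ on a finite set and on a discrete set. By Lemma \ref{l:frag}(3), $h$ is fragmented.

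\subsection{The contradiction}

Let $F=\bigcap_n\overline{R_{p_n}}$. Define $f=h$ on $F$ and $f=g$ on $K\setminus F$. On the open set $K\setminus\overline{R_{p_n}}$ we have $f=g_{p_n}$, so $f\in\F(K,L)$ by Lemma \ref{l:frag}(2).

We check that $f\in[p_n]$ for every $n$. Let $x\notin R_{p_n}$. If $x\notin F$, then $f(x)=g_{p_n}(x)$ by definition. If $x\in F$, then
\[
x\in\overline{R_{p_{n+1}}}\setminus R_{p_n}\subseteq M_{p_n}^K\subseteq Q,
\]
and so $f(x)=h(x)=g_{p_n}(x)$.

By (b), $\Phi(f)(y_s)$ lies in $I_0$ if $|s|$ is even, and in $I_1$ if $|s|$ is odd. By (e), $y_{s\cat k}\to y_s$ as $k\to\infty$. Hence on every nonempty relatively open subset of $\{y_s:s\in\omega^{<\omega}\}$ the oscillation of $\Phi(f)$ is at least $\operatorname{dist}(I_0,I_1)>0$. This contradicts $\Phi(f)\in\F(Y)$, and the proposition is proved. \qed

\section{Open problems}\label{s:open}

By Theorem \ref{t:four}, what remains of Problem \ref{p:EV} consists of two different questions, one for $2^\omega$ and one for $\omega^\omega$. The proof of the Main Theorem builds infinite chains, which suggests starting with posets that have none.

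\begin{problem}
Which posets of finite height embed into $\B_1(2^\omega)$, and which into $\B_1(\omega^\omega)$?
\end{problem}

The hypothesis on $Y$ in the Main Theorem was used only to know that Baire class $1$ functions on $Y$ are fragmented.

\begin{problem}
Does the Main Theorem hold for coanalytic $Y$, perhaps under a determinacy hypothesis?
\end{problem}

Theorems \ref{t:map} and \ref{t:linear} cover monotone maps and linear maps. It is natural to ask whether the metric structure alone is enough.

\begin{problem}
Is there a bi-Lipschitz embedding of $b\B_1(\omega^\omega)$ into $b\B_1(2^\omega)$?
\end{problem}

\end{document}
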